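\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\w}[1]{{\mathcode`\+="002B \mathcode`\-="0200 #1}}

\begin{document}

\title{Smoothability of Schubert classes in classical Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schubert classes are represented by smooth subvarieties in every rational homogeneous variety of classical type and Picard number one: the ordinary, symplectic and orthogonal Grassmannians. We construct a smooth representative whenever one exists.
\end{abstract}

\maketitle

\section{Introduction}

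Let $X=G/P$ be a complex rational homogeneous variety. Most of its Schubert varieties are singular. A Schubert class is \emph{smoothable} if it is the class of a smooth subvariety of $X$, and \emph{rigid} if all its representatives are Schubert varieties. The smoothing problem goes back to Borel and Haefliger \cite{BH}. Hartshorne, Rees and Thomas \cite{HRT} showed that a Schubert class of codimension two in $G(3,6)$ is not even an integral combination of smooth subvarieties.

A rigid singular Schubert variety cannot be smoothed, and this has motivated much of the work on rigidity. Following Bryant \cite{Bry}, Hong and Walters, the rigidity of multiples of cominuscule Schubert classes was settled in \cite{RT}, \cite{Ro} and \cite{CR}. Coskun \cite{C1} classified the rigid classes of $G(k,n)$ and came close to deciding smoothability there. For other homogeneous varieties, see \cite{C2}, \cite{HM}, \cite{Liu}, \cite{LSY} and \cite{DL}. Rigidity does not decide smoothability, since a class may have many representatives, all singular. In this paper we solve the smoothing problem for Schubert classes in all classical $G/P$ of Picard number one.

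These varieties are $G(k,n)$, the symplectic Grassmannians $SG(k,n)$, and the orthogonal Grassmannians $OG(k,n)$ with $n-2k\geq3$ or $n-2k=1$. The last are the spinor varieties. In the isotropic cases, put $r=\lfloor n/2\rfloor$ and choose a basis $v_1,\dots,v_n$ of $V=\CC^n$ with $\langle v_i,v_j\rangle\neq0$ exactly when $i+j=n+1$. Schubert classes are indexed by words $x=x_1\cdots x_r$ in the letters $+,0,-$ with $k$ nonzero letters. Let $\La_x$ be spanned by the $v_i$ with $x_i=+$ and the $v_{n+1-i}$ with $x_i=-$. The closure of its orbit under the upper triangular group $B$ is the Schubert variety $\Sigma_x$, with class $\sigma_x$.

For $G(k,n)$ we use words of length $n$ in $+,0$. For $OG(k,2r)$ an automorphism changes the sign of the last letter, so \emph{we always assume that this letter is not $-$}. Exponents denote repetition, and we put
$$\tau_0=\w{00+},\qquad \tau_1=\w{0+},\qquad \tau_2=\w{+0}.$$

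\begin{theorem}\label{main}
Delete the initial letters $+$ from $x$. The class $\sigma_x$ is smoothable if and only if the remaining word has no nonzero letter or occurs in the following list. All exponents are nonnegative, and $c\geq1$.
\begin{enumerate}
\item In all types: $\w{0^b(+0)^j+^c0^d}$ with $b\geq1$, where $j\leq1$, $b=1$ or $c=1$.
\item In $SG$ and $OG$: $\w{0^a-^c(0-)^j0^b}$, where $j\leq1$ or $c=1$.
\item In $SG$: $\w{0^a-^c(0-)^j+}$, where $j=0$ or $c=1$.
\item In $SG$: $\w{0^a(0+)^c-^d}$.
\item In $SG$: $\w{(-+)^a(0+)^b0^d}$, $\w{(-+)^a(0+)^b-^d}$ and $\w{(-+)^a-^b0^d}$.
\item In $OG(k,n)$: $\w{0^a-^c(0-)^j}\tau_e$ with $e\equiv n \pmod 2$, where either $j\leq1$ and $a\leq e$, or $(a,c,j)=(e+1,1,0)$.
\item In $OG(k,2k+1)$: $\w{-^c+}$, $\w{-^c+-}$, $\w{(-+)^c+^d}$ and $\w{(-+)^c-}$.
\item In $OG(k,2k+3)$: $0u$, where $\sigma_u$ is any smoothable class of $OG(k,2k+1)$.
\end{enumerate}
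\end{theorem}

Thus each of these varieties has only $O(n^2)$ smoothable Schubert classes. For example, $17$ of the $24$ classes of $OG(2,8)$ are smoothable, and the only class of $SG(2,6)$ that is not smoothable is $\w{-0+}$. We do not treat exceptional groups or higher Picard number.

The smooth representatives are zero loci of homogeneous bundles, Tits transforms and orbits of Levi subgroups. Most of the work lies in excluding the other classes, and it uses three tools. First, smoothability passes to certain shorter words, which allows induction. Second, the lines through a general point of a smooth representative form a smooth variety with an explicit degeneration. Here we use ideas of Hwang and Mok, in particular parallel transport as in \cite{HM}. Third, by a theorem of Brion \cite{Bri}, a smooth representative is a flat smoothing of the Schubert variety, so local obstructions apply.

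In \S\ref{s:pre} we set up the induction and describe the varieties of lines. We construct the smooth representatives in \S\ref{s:con} and give general obstructions in \S\ref{s:obs}. In \S\ref{s:cla} we complete the classification one type at a time.

\section{Preliminaries}\label{s:pre}

In this section $Y\subset X$ is a subvariety with class $\sigma_x$. We call the word $x$ smoothable if $\sigma_x$ is. We write $S$ for the tautological bundle, and use Kleiman's transversality theorem \cite{Kl} without comment.

\subsection{Words}
The \emph{index} of a nonzero letter is the index of its basis vector. Let $\lambda_1<\dots<\lambda_k$ be the indices, and put $F_i=\langle v_1,\dots,v_i\rangle$. The members of $\Sigma_x$ satisfy
\begin{equation}\label{rank}
\dim(\La\cap F_{\lambda_i})\geq i\qquad(1\leq i\leq k).
\end{equation}
These conditions define $\Sigma_x$, except in $OG(k,2r)$, where they do so at least when $x$ ends in $0$ or $\w{0+}$. Reading the letters as $1,0,-1$, we have
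$$\dim\Sigma_x=\#\{i<j: x_i<x_j\}+\#\{i<j: x_i+x_j<0\}+\#\{i:x_i=-\},$$
where the last term is omitted for $OG(k,2r)$. Let $m$ be the number of zeros. They cut $x$ into \emph{gaps}, possibly empty: $x=G_0\,0\,G_1\,0\cdots0\,G_m$.

\subsection{Degeneration}\label{s:deg}
By \cite[Theorem 1]{Bri}, $Y$ is normal and Cohen--Macaulay, it degenerates flatly to $\Sigma_x$, and $H^0(X,L)\to H^0(Y,L)$ is surjective, with $H^{>0}(Y,L)=0$, for every globally generated line bundle $L$. Since $\Sigma_x$ is cut out in $X$ by linear forms \cite{Ra}, so is $Y$.

By Borel's fixed point theorem, any auxiliary subspaces, subvarieties or lines in representations can be degenerated together with $Y$ to $B$-fixed ones. In an irreducible representation the limit is the highest weight line.

\subsection{Tits correspondences and slices}

\begin{lemma}\label{l:tits}
Under a projection $\pi$ of flag varieties, the image and the general nonempty fiber of a subvariety with a Schubert class have the same classes as those of the Schubert variety.
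\end{lemma}

\begin{proof}
Whether $\pi(Y)$ meets a general translate of a given Schubert variety depends only on $[Y]$. Hence $[\pi(Y)]=d\,[\pi(\Sigma)]$ for some $d$. The preimage of a general dual Schubert variety cuts $Y$ in $d$ fibers, whose total class is that of one general fiber of $\Sigma$. This is a Schubert class, so $d=1$.
\end{proof}

Let $Y^\downarrow$ be the variety of hyperplanes of members of $Y$. Its word is obtained by replacing the letter of smallest index by $0$. For general $K\in Y^\downarrow$, the variety $Y_K=\{\La\in Y:\La\supset K\}$ is a linear space or a quadric.

For a general point $p$ of the variety swept out by $Y$, let $Y_p=\{\La/p: p\subset\La\in Y\}$. Its word is obtained by deleting the letter of largest index, which is the first $-$ if there is one. It is smooth if $Y$ is. This induction is used in \cite{C1} and \cite{Liu}. The proof of Lemma \ref{l:tits} also shows that, for a subvariety with class $d\sigma_x$, the product of the degrees of the varieties swept out by $Y,Y_p,(Y_p)_{p'},\dots$ is $d$ times the product for $\Sigma_x$. We call this the \emph{degree count}.

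A \emph{factor} of $x$ is a subword of consecutive letters. It indexes a Schubert class in a variety of flags $A\subset A'$ of type A, where $A$ corresponds to the letters $+$ and $A'$ to the letters $+,0$. A suffix of $x$ also indexes a class in a smaller isotropic Grassmannian. The next lemma is an analogue of pattern avoidance for smooth Schubert varieties \cite{BP}.

\begin{lemma}\label{l:slice}
Let $x'$ be a factor or a suffix of $x$. Through a general point of $Y$ passes a subvariety, called a \emph{slice}, isomorphic to a representative of $\sigma_{x'}$. It is smooth if $Y$ is.
\end{lemma}

\begin{proof}
Let $L$ be the standard Levi subgroup corresponding to $x'$, and let $O$ be the orbit of $\La_x$ under the opposite parabolic subgroup. Then $O$ is an affine bundle over the flag variety $L\La_x$. Its boundary is a union of opposite Schubert varieties disjoint from $\Sigma_x$. After a general translation, $Y\cap O$ is therefore projective, hence finite over $L\La_x$, and it is smooth if $Y$ is. Opposite Schubert cells of $L\La_x$ pull back to opposite Schubert cells of $X$, so $Y\cap O$ pushes forward to $\sigma_{x'}$. Thus it maps birationally onto its image, which is normal.
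\end{proof}

For the factor $x'=x$, the map is $\La\mapsto(\La\cap F\subset\La^\perp\cap F)$, up to duality, where $F$ is a general maximal isotropic subspace.

A \emph{reduction} of $x$ is a word obtained by repeatedly deleting the first letter or the first $-$. We have shown that \emph{reductions and factors of smoothable words are smoothable}. Conversely, a smooth representative of $x$ gives one of $\w{+}x$. So initial letters $+$ may be ignored.

\subsection{Lines through a general point}
Let $Y$ be smooth and $\La\in Y$ general. We postpone the spinor varieties to \S\ref{s:spin}. A line of $G(k,n)$ through $\La$ is a pair $(\xi,q)\in\PP(\La^*)\times\PP(V/\La)$, and consists of the spaces between $\ker\xi$ and $\La+q$. Put $E=\La^\perp/\La$. The line lies in $OG$ when $q$ lies on the quadric $Q\subset\PP(E)$. It lies in $SG$ when $q\perp\ker\xi$. In that case we call it \emph{horizontal} if $q\in\PP(E)$; otherwise $q$ determines $\xi$.

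Let $C$ be the scheme of lines of $Y$ through $\La$. These lines are free, so $C$ is smooth \cite[II.3.11]{Ko}. Since $Y$ is a linear section, the fibers of $C\to\PP(\La^*)$ are linear spaces for $G(k,n)$ and $SG$, and the fibers of $C\to Q$ are linear spaces for $OG$.

Degenerate $(Y,\La)$ to $(\Sigma_x,\La_x)$. The limit of $C$ lies in the scheme $C_0$ of lines of $\Sigma_x$ through $\La_x$. By \eqref{rank}, $C_0$ is a union of sets $\Gamma_i$, one for each nonzero letter. On $\Gamma_i$, the form $\xi$ ranges over the $\PP^{k-i}$ of forms vanishing on $\La_x\cap F_{\lambda_i-1}$, and $q$ lies in $\La_x+F_{\lambda_i}$, and also in $E$ for a letter $+$ in $SG$. We call the fiber of $\Gamma_i$ over $\xi$ the \emph{row} of the letter. The rows grow with the index, and they are as follows.
\begin{itemize}
\item For a $+$ in $G_t$, the row is $\PP^{t-1}$. It is empty if $t=0$.
\item For a $-$ in $G_t$ in $SG$, the row is $\PP^{2m-t}$.
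\item For a $-$ in $G_t$ in $OG$, the row is a quadric of dimension $n-2k-t-2$ if $t<m$, and is supported on $\PP^{m-1}$ if $t=m$.
\end{itemize}
The component given by the letters $-$ of $G_m$ is called \emph{bad} in two cases: in $SG$ if $x$ ends in $+$, and in $OG$ if $G_m$ contains no $+$. All other components of $C_0$ are \emph{good}.

\begin{lemma}\label{l:lines}
\begin{enumerate}
\item[(a)] Every good component occurs in the limit of $C$, with multiplicity one.
\item[(b)] For $G(k,n)$ and $SG$, $C$ is irreducible if $m\geq1$ and $G_0$ contains no $+$. For $OG$, it is irreducible if some $-$ lies outside $G_m$.
\item[(c)] The limit of each component of $C$ is connected in codimension one. In particular, suppose $C$ is irreducible and its limit contains every component of $C_0$. Then the nonempty rows form a \emph{staircase}: their dimensions are consecutive, and only the largest is repeated.
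\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each good component contains a torus-stable line joining $\La_x$ to $\La_y$, where $\Sigma_y$ is a divisor of $\Sigma_x$. To obtain $y$, exchange the first $+$ of the gap with the preceding zero, or exchange the last $-$ of the gap with the following zero, or change a final $-$ to $+$ in $SG$. When a row is a pair of linear spaces, use also the reflection changing the last sign. By normality the line lies in the smooth locus of $\Sigma_x$, and it is free because it meets the dense $B$-orbit. So the relative scheme of lines is smooth over the base at this point.

(b) In the first case $Y_K$ has positive dimension, so $C$ maps onto $\PP(\La^*)$, with connected fibers. In the second case $Y$ sweeps out a quadric, which spans a space $W$ of dimension $\lambda_k$. The image of $C$ in $Q$ lies in $Q'=Q\cap\PP((W\cap\La^\perp)/\La)$, which specializes to the largest row. By (a), the image is all of $Q'$, which is connected. In both cases $C$ is smooth and connected.

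(c) Cut by general hyperplanes down to an irreducible curve and apply the connectedness principle. Components lying over $\PP^s$ and $\PP^{s'}$ meet in codimension at least $|s-s'|$, which gives the second statement.
\end{proof}

Let $h_1,h_2$ be the hyperplane classes of $\PP(\La^*)$ and $\PP(V/\La)$. The \emph{multidegrees} of a component $C_1$ of $C$ are the numbers $a_u=h_1^uh_2^{\dim C_1-u}\cdot C_1$, which we list by decreasing $u$. They can be read from the limit. A reduced $\Gamma_i$ lying over $\PP^s$ contributes the degree of its row to $a_s$. For a letter $-$ in $SG$, it also contributes $1$ to every $a_u$ with $u<s$. By the Hodge index inequalities \cite[\S1.6]{La},
\begin{equation}\label{hodge}
a_u^2\geq a_{u-1}a_{u+1}.
\end{equation}
In particular, three consecutive multidegrees cannot be $1,1,2$.

\begin{lemma}\label{l:par}
Let $C_1$ be the only component of $C$ with its dimension and multidegrees.
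\begin{enumerate}
\item[(a)] If its image in $\PP(\La^*)$ is a linear space $\PP((\La/K)^*)$, then $K$ is constant along a general line of $C_1$. If its image in $\PP(V/\La)$ is a linear space $\PP(M/\La)$, the same holds for $M$.
\item[(b)] Let $\phi$ be a rational map from $Y$ to a projective variety, constant along these lines. Let $\Phi\subset Y$ be a connected closed subset through a general point, all of whose curves are numerically proportional in $Y$ to these lines. Then $\phi$ is defined and constant on $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell$ be the line of spaces between $A$ and $A'$. The positive part of its normal bundle in $G(k,n)$ is $\OO(1)\otimes(A^*\oplus V/A')$. The positive part in $Y$ is a sum of copies of $\OO(1)$, so it is given by a constant subspace of $A^*\oplus V/A'$. At each general point of $\ell$ this subspace is the tangent space to $C_1$ at $\ell$. Its two projections determine $K$ and $M$.

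(b) A general free line avoids the indeterminacy locus, so $D=\phi^*\OO(1)$ has degree zero on it. Hence a member of $|D|$ that misses one point of $\Phi$ misses all of $\Phi$.
\end{proof}

The fiber of such a map $\phi$ through $\La$ is smooth at $\La$, and its tangent space contains the span of the directions in $C_1$. We use this to bound its dimension from below.

\section{Constructions of smooth subvarieties}\label{s:con}

In this section we show that every word in Theorem \ref{main} is smoothable. Many of the varieties are known; see \cite{Mi} for odd symplectic Grassmannians and \cite{PM}, \cite{FM} for zero loci of spinor bundles. What we need are their classes.

\subsection{Construction 1: Tautological bundles}
A general section of a globally generated bundle has a smooth zero locus, which represents the top Chern class.

\begin{proposition}\label{p:c1}
The words in \textup{(1)--(4)} are smoothable, as are $\w{-^c+}$ and $\w{-^c+-}$ in \textup{(7)}.
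\end{proposition}

\begin{proof}
On $G(k,n)$, the top Chern classes of
$$(S^*)^{\oplus a},\qquad (S^*)^{\oplus a}\oplus\OO(1),\qquad (S^*)^{\oplus a}\oplus\wedge^2S^*$$
are the Schubert classes of the partitions $(a^k)$, $(a+1,a^{k-1})$ and $(a+k-1,\dots,a+1,a)$. These and their duals give (1), using $G(k,F_r)\subset X$ in the isotropic cases.

For a word in (2) or (3), the conditions \eqref{rank} define a Schubert variety of $G(k,n)$ with one of these partitions. It meets $X$ in $\Sigma_x$, which has the expected codimension. The intersection is transverse at $\La_x$, as one sees on root vectors. So $\sigma_x$ is the top Chern class of the restricted bundle.

For (4), put $k=c+d$ and take $SG(k,W)$, where $W$ is general of dimension $a+2k=r+d$. Its class pushes forward to a Schubert class of $G(k,n)$, so it is a Schubert class of $X$. Its largest index is $r+d$. If $d>0$, passing to $Y_p$ lowers $r$ and $d$ by one. For $d=0$ the word has no $-$, and so agrees with the word $\w{0^a(0+)^c}$ found in $G(k,n)$. This identifies the word for all $d$.

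The two spinor words are the classes of linear sections of codimension one and two.
\end{proof}

\subsection{Construction 2: Correspondences and orbits}

\begin{proposition}\label{p:c2}
The words in \textup{(5)}, \textup{(7)} and \textup{(8)} are smoothable.
\end{proposition}

\begin{proof}
Let $W\subset V$ be symplectic of dimension $2i$. By the previous proof, $SG(i,W)$ has a word $\w{(0+)^i0^d}$ or $\w{(0+)^b-^d}$. The $k$-planes containing a member of it form the smooth variety $SG(i,W)\times SG(k-i,W^\perp)$. By Lemma \ref{l:tits}, its word is obtained by changing the first $k-i$ zeros to $-$. This gives (5).

For (7), use the model $OG(r,2r)$ with $r=k+1$, which appends a $+$ to the word. The remaining words become $\w{(-+)^c+^d}$ with $2c+d=r$. Write $V=F\oplus F'$ with $F,F'$ isotropic, and let $Y\cong G(c,r)$ consist of the spaces $A\oplus(A^\perp\cap F)$ with $A\subset F'$ of dimension $c$. Let $J\in\wedge^2V$ act as $1$ on $F$ and $-1$ on $F'$. Each $\La\in Y$ satisfies $J\in\La\wedge V$, hence $\wedge^tJ\in\wedge^t\La\wedge\wedge^tV$. By \S\ref{s:deg}, the members of a $B$-fixed limit of $Y$ satisfy
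$$\dim(\La\cap F_{2t})\geq t\quad(2t<r),\qquad \dim(\La\cap F_r)\geq r-c.$$
Our word is the only one of dimension $c(r-c)$ with these properties. Its coefficient in $[Y]$ is one, because $Y_p$ is the same construction for $(c-1,r-2)$. This is a geometric form of the relation between rectangles and shifted trapezoids \cite{Wo}.

For (8), let $H\subset\CC^{2k+3}$ be a nondegenerate hyperplane. One family of isotropic $(k+1)$-planes in $H$ is a translate of the Schubert variety $\w{+-^k}$ under $\operatorname{Aut}OG(k+1,2k+3)$. So it contains a smooth $Y$ with word $\w{+}u$. An isotropic $k$-plane of $H$ lies in exactly one member of the family. Hence $Y^\downarrow$ is a projective bundle over $Y$, and its word is $0u$.
\end{proof}

\subsection{Construction 3: Spinor bundles}

\begin{lemma}\label{l:push}
For $e\leq1$, the inclusion $OG(k,n)\subset OG(k,n+1)$ sends the class $\w{0^a-^c(0-)^j}\tau_e$ to the class $0^{a+1}\w{-^c(0-)^j}\tau_{e+1}$.
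\end{lemma}

\begin{proof}
The two words have the same indices and the same dimension. Degenerating the flag shows that the image is a multiple of the second class. The degree count is $2^{k-1}$ for both.
\end{proof}

\begin{proposition}\label{p:c3}
The words in \textup{(6)} are smoothable.
\end{proposition}

\begin{proof}
By Lemma \ref{l:push}, it suffices to treat $x=\w{-^b(0-)^j}\tau_e$ with $b\geq0$, $j\leq1$ and $(j,e)\neq(0,2)$. Put $n_0=2k+4+2j$, so that $n=n_0-e$. A half-spinor $s$ of $\CC^{n_0}$ gives, by Clifford multiplication, a section $\La\mapsto\La\cdot s$ of a globally generated bundle of rank $2+2j$ on $OG(k,n_0)$. This rank is the codimension of $\Sigma_x$. Let $Y$ be the zero locus on $OG(k,n)$ of a general $s$.

Degenerate the irreducible components of $s$ under $\operatorname{Spin}(n)$ to pure spinors. In the limit every $\La$ meets $F_r$. If $e=2$, it meets both maximal isotropic spaces containing $F_{r-1}$, and so it meets $F_{r-1}$.

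Suppose $j=1$, and let $K$ be a hyperplane of a member of $Y$. Then $K\cdot s$ is a half-spinor of an $8$-dimensional space that is killed by a vector, so its norm vanishes. This norm is a nonzero section of $\OO(1)$ on $OG(k-1,n)$. Degenerating it as well gives $\dim(\La\cap F_{k-1}^\perp)\geq2$ in the limit.

Thus $[Y]=d\sigma_x$ in all cases. Passing to $Y_p$ reduces the computation of $d$ to $b=0$. If $j=0$, then $Y$ is a linear space. If $j=1$, then $Y$ sweeps out the hyperplane section of the quadric on which $p\cdot s$ has norm zero, and $Y_p$ is a linear space. So $d=1$.
\end{proof}

\section{Obstructions to smoothing}\label{s:obs}

In each proof from now on, $Y$ is a smooth representative of the word under discussion.

\subsection{Long staircases}

\begin{lemma}\label{l:span}
In $SG$, let $x$ be $\w{--(0-)^j0^b}$ or $\w{--(0-)^j+}$, with $j\geq1$. Then $C$ has multidegrees $1,2,\dots,k-1,k-1$, and its image spans $\PP(V/\La)$.
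\end{lemma}

\begin{proof}
For the first word all components are good, and both claims can be read from $C_0$. For the second, the image of the support of $C_0$ spans the hyperplane $q\perp v_r$. At a general point of the bad component, this hyperplane is given by $\xi(v_r)=0$, while $C_0$ is the double structure $\xi(v_r)^2=0$. If the bad component has multiplicity $\mu\leq2$ in the limit, the multidegrees begin with $1,\mu,\mu+1$. By \eqref{hodge}, $\mu=2$. So the limit does not lie in the hyperplane as a scheme.
\end{proof}

\begin{proposition}\label{p:stair}
For $j\geq2$, the following are not smoothable: $\w{00(+0)^j++}$ in $G(k,n)$, $\w{--(0-)^j0^b}$ in $OG$ and $SG$, and $\w{--(0-)^j+}$ in $SG$.
\end{proposition}

\begin{proof}
Here $C$ is irreducible and maps onto $\PP(\La^*)$. We show that all fibers contain a common point $q_0$ and that some fiber, over $\xi_0$, has excess dimension. Then the tangent space of $C$ at $(\xi_0,q_0)$ is too large.

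Consider first $G(k,n)$ and $OG$. The general fiber is a linear space, respectively a quadric, of positive dimension; let $H_\xi$ be its span. By the multidegrees, the fibers over a general line sweep out, birationally, a linear space or quadric of one more dimension. So two general $H_\xi$ meet in codimension one. All the fibers together sweep out $j\geq2$ more dimensions. Hence the $H_\xi$ have a common hyperplane $H$, which contains a suitable $q_0$. The map $\xi\mapsto H_\xi/H$ is a linear projection $\PP^{j+1}\dashrightarrow\PP^j$. The fiber over its center contains every general fiber.

Now consider $SG$. By Lemma \ref{l:span}, the image $\bar C\subset\PP(V/\La)$ is a variety of minimal degree $k-1\geq3$. Its dimension $2m+1$ exceeds its degree, so it is a singular cone \cite{EH}. Since $C\to\bar C$ is an isomorphism away from $\PP(E)$, a vertex $q_0$ lies in $\PP(E)$, and hence in every fiber.

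If no fiber had excess dimension, $C$ would be the projectivization of a subbundle of $\OO^{2m}\oplus\OO(-1)$ on $\PP^{k-1}$. The multidegrees are its Segre classes, so the quotient would have Chern class $1+h_1+\dots+h_1^{k-2}$. This differs from $c(T_{\PP^{k-1}}(-1))$ by the class of a point. In K-theory, a class whose lower Chern classes vanish has top Chern class divisible by $(k-2)!$. As $k\geq4$, this is a contradiction.
\end{proof}

\begin{corollary}\label{c:A}
Theorem \ref{main} holds for $G(k,n)$, and for all words without the letter $-$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:lines}, a smoothable word of $G(k,n)$ beginning with $0$ has the form $\w{0^b(+0)^j+^c0^d}$. Apply Proposition \ref{p:stair} to its factors. The isotropic case follows from Lemma \ref{l:slice}.
\end{proof}

\subsection{Forbidden factors}

\begin{lemma}\label{l:fac}
A smoothable word has no factor $\w{0+^i0+}$, $\w{-+^i-+}$ or $\w{-+^i0+}$ with $i\geq2$, and no factor $\w{0+^i0-+}$ or $\w{-+^i0-^e+}$ with $i,e\geq1$.
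\end{lemma}

\begin{proof}
The first three are excluded by Corollary \ref{c:A}; the representatives of the third are $\PP^1$-bundles over those of the first. For the others we use \cite[Theorem 1.3]{C1}: a class of $G(k,n)$ is rigid if its word has no factor $\w{0+0+}$. This applies to both projections of a representative in the variety of flags $A\subset A'$. We obtain subspaces $F$ and $F'$, of dimensions $i+1$ and $i+2$, with $\dim(A\cap F)\geq i$. The second projection is the variety of all $A'\supset F'$ for the first word, and of all $A'$ with $\dim(A'\cap F')\geq i+1$ for the second.

Suppose $F\not\subset F'$. For the first word, the fiber over a general $A'$ then has dimension at most $2$, instead of $i+2$. For the second word it is empty. Hence $F\subset F'$, and the representative is a Schubert variety. It is singular where $A=F$ and $A'\supset F'$, since the rank condition on $A$ is given there by $2\times2$ minors of a matrix that vanishes.
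\end{proof}

\subsection{Local obstructions}
The next proof uses Schlessinger's method \cite{Sch} of deforming on the punctured spectrum.

\begin{lemma}\label{l:loc}
Let $R$ be a local ring of $\Sigma_x$ of dimension $d=a+b-1\geq4$, with $a,b\geq2$, and let $U$ be its punctured spectrum. Let $L$ be a line bundle on $U$ with $H^1(U,L^{\pm1})=0$. Suppose $L$ is generated by $a$ sections and $L^{-1}$ by $b$ sections, whose products lie in the maximal ideal. Then $x$ is not smoothable.
\end{lemma}

\begin{proof}
Let $\widehat R$ be the completed local ring of the total space of a smoothing with parameter $t$. Since $R$ is Cohen--Macaulay, $H^1(U,\OO)=H^2(U,\OO)=0$. So $L$ and the given sections lift compatibly to all orders in $t$. Their products form an $a\times b$ matrix over $\widehat R$ of rank one. Let $I$ be the ideal of its entries, and $\mathfrak p$ a minimal prime of $I$.

The ideal $(I,t)$ is primary to the maximal ideal, so $\mathfrak p$ has height at least $d$. The cone of matrices of rank one has dimension $d$, so $I$ is generated up to radical by $d$ elements. Hence $\mathfrak p$ has height $d$ and $t\notin\mathfrak p$. Thus $\widehat R_{\mathfrak p}$ is regular, and the matrix factors over it as a column times a row. Then $\mathfrak p$ is minimal over the entries of one factor, so $d\leq\max(a,b)$. This is false.
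\end{proof}

We apply this as follows. Let $\mathcal A$ be a positively graded Cohen--Macaulay algebra of dimension $\rho\geq3$ over a field, with a system of parameters of degree one. Give $t_0,\dots,t_i$ degree $-1$, where $i\geq1$. Then the ring
\begin{equation}\label{model}
\mathcal A[t_0,\dots,t_i]_0
\end{equation}
satisfies the hypotheses at its vertex, with $(a,b)=(i+1,\rho)$. Indeed, its punctured spectrum is the free $\mathbb G_m$-quotient of $(\operatorname{Spec}\mathcal A\setminus0)\times(\mathbb A^{i+1}\setminus0)$. By the K\"unneth formula, $H^1(\OO)$ of this product vanishes for $i\geq2$, and lies in degrees at least two for $i=1$.

\begin{corollary}\label{c:cones}
The words $\w{0+-0}$ in $OG(2,8)$, $\w{0+^i0^a-}$ with $i,a\geq1$ in $OG(k,2r+1)$, and $\w{-0-^e}$ with $e\geq2$ in $OG(k,2k+3)$ are not smoothable.
\end{corollary}

\begin{proof}
In the first two cases $\Sigma_x$ is the cone over the product of a projective space with a quadric of dimension at least two, so \eqref{model} applies. In the third, $\Sigma_x$ is the locus where $\La\to F_2^*$ has rank at most one. This $2\times k$ matrix vanishes on the Schubert variety $\w{0+-^e}$, which has codimension $2k$. At its generic point, $\Sigma_x$ is therefore flat, with finite fiber, over the cone over $\PP^1\times\PP^{k-1}$. The hypotheses of Lemma \ref{l:loc} follow by flat base change.
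\end{proof}

\begin{proposition}\label{p:flip}
Let $X$ be $SG$, or $OG$ with $n-2k\geq3$. Suppose $\w{-+^i}w$ is smoothable, where $i\geq1$ and $w$ does not begin with $+$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $i=1$, and $w$ begins with $\w{-+}$ or $\w{0+}$.
\item[(b)] $X=SG$ and $w=\w{-^e0^m}$, with $i=1$ if $w$ is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
If $w$ is empty, then $\Sigma_x$ has the singularity $\CC^{i+1}/\pm1$, which is rigid for $i\geq2$ \cite{Sch}. So we may assume that $w\neq\w{-^e0^m}$ when $X=SG$.

Put $F=F_{i+1}$ and write $V=F\oplus V'\oplus F^*$. The $k$-planes that project onto $F$ are the spaces $\exp(\alpha+\beta)(F\oplus\La')$. Here $\La'\subset V'$ is isotropic, $\alpha$ maps $F$ to a locally chosen complement of $\La'$ in $V'$, and $\beta$ is a form on $F$, symmetric for $SG$ and skew for $OG$. For $i=0$, these coordinates describe an open subset of $\Sigma_{\w{-}w}$ as a cone of triples $(\La',v,s)$, where $v$ has weight one and $s$ has weight two, with $s=0$ for $OG$. The variety $\Sigma_x$ is swept out by the $GL(F)$-translates of $\Sigma_{\w{+^i-}w}$. So it consists locally of the triples $(\La',t\otimes v,st^2)$ with $t\in F^*$. Localizing at the generic point of the base of the cone gives a ring \eqref{model}.

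The base is $\Sigma_{w'}$, where $\w{+}w'$ is the largest word below $\w{-}w$ that begins with $+$, and $\rho=\dim\Sigma_{\w{-}w}-\dim\Sigma_{w'}$. By \eqref{rank}, $w'=w$ if $w=\w{-^e0^m}$. Otherwise $w'\neq w$, and $w'$ is obtained by changing the letter of smallest index to $0$ and then the first $0$ to $-$. The $s$-axis over $\La'$ lies in the cone only if $\La'\in\Sigma_w$. So there is a system of parameters of degree one, and smoothability forces $\rho\leq2$.

If $w$ contains no $+$, the dimension formula gives $\rho\geq n-2k-m+1$ for $OG$ and $\rho\geq m+2$ for $SG$. Both are at least $3$. Otherwise it gives $\rho=1+e+z$, where $w$ begins with exactly $e$ letters $-$ and has $z$ zeros before its first $+$. So $w$ begins with $\w{-+}$ or $\w{0-^f+}$. Lemma \ref{l:fac} gives $f=0$ and $i=1$.
\end{proof}

\section{The classification}\label{s:cla}

We now show that a smoothable word $x$ is listed in Theorem \ref{main}. We may assume that $x$ contains a $-$ and does not begin with $+$.

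\subsection{Spinor varieties}\label{s:spin}

\begin{proposition}\label{p:spin}
Every smoothable word of a spinor variety is listed.
\end{proposition}

\begin{proof}
Use the model $OG(r,2r)$, appending $+$ to the word. By Lemma \ref{l:slice} and Corollary \ref{c:A}, the word is $\w{-^b(+-)^j+^c}$. It is listed if $b=1$, if $j=0$ and $c\leq2$, or if $j=c=1$. Otherwise we pass to the suffix with $b=2$. Put $\delta=1$ if $j=0$ and $\delta=2$ if $j>0$. Then $r>\delta+3$.

The lines of $Y$ through $\La$ form a smooth linear section $C$ of $G(2,\La^*)$. The components of $C_0$ are the Schubert varieties with indices $(a,r+2-a)$, for $2\leq a\leq j+2$. Each corresponds to a divisor of $\Sigma_x$, so it occurs once in the limit, as in Lemma \ref{l:lines}(a). Thus the universal line over $C$ maps onto $\PP^{r-1}$ with linear fibers, $C$ is irreducible of dimension $r-1$, and the general fiber is $\PP^1$.

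Consider the lines of $C$ through a general point of $C$. They form a smooth scheme that maps onto $\PP^1$ with linear fibers, the general one being a point. So this scheme is an irreducible curve and all fibers are points. Hence no fiber of dimension at least two over $\PP^{r-1}$ passes through a general point of $C$.

Restrict to $C'=C\cap G(2,H)$, where $H$ is a general hyperplane. The universal line over $C'$ maps birationally onto $\PP(H)=\PP^{r-2}$. Let $f$ be a general fiber over $C'$. An exceptional divisor $D_i$ meeting $f$ is ruled by fibers that are lines, so it is generically the blow-up of a center of codimension two. The ramification formula gives $\sum D_i\cdot f=r-3$. On the other hand, the Pl\"ucker class of $C'$ pushes forward to a hypersurface of degree $\delta$, by Pieri's formula, and it has degree one on the rulings of $D_i$. As it has degree zero on $f$, we get $\sum D_i\cdot f=\delta$. This is a contradiction.
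\end{proof}

\subsection{Symplectic Grassmannians}
We begin with a class that the previous obstructions do not detect.

\begin{lemma}\label{l:sp1}
The word $\w{--0-+}$ of $SG(4,10)$ is not smoothable.
\end{lemma}

\begin{proof}
The variety $\Sigma_x$ is the proper intersection of $X$ with the Gorenstein Schubert variety of the partition $(2,1)$. So $Y$ has codimension $3$, its normal bundle $N$ has determinant $\OO(2)$, and $\omega_Y=\OO(-5)$. The variety $Y^\downarrow$ is a hyperplane section, given by a $3$-form $h$. Differentiating $h|_\La$ gives a nonzero map $\delta:N\to\wedge^3S^*=S(1)$. On the direction of a line,
$$\delta(\xi,q)=\xi\wedge h(q,\cdot,\cdot)|_\La,$$
which corresponds to a vector of $\ker\xi$.

If the image of $\delta$ lay in a plane of $\La$, then in suitable coordinates $\delta=a(q)\,(\xi_2,-\xi_1)$, with $a$ linear. The form $a$ would vanish on $C$, contrary to Lemma \ref{l:span}. So $\delta$ has generic rank $3$, and $\wedge^3\delta$ is a nonzero section $l$ of $S^*|_Y$ that kills its image. The map $\PP(S|_Y)\to\PP(V)$ is surjective with connected fibers, so $l=\langle b,\cdot\rangle$ for some $b\in V$.

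We have $l\wedge\xi\wedge h(q,\cdot,\cdot)=0$ on $\La$ for every line $(\xi,q)$ of $X$. Letting $\xi$ tend to $l$ from all directions gives $\delta(l,q)=0$. Since $T_\La Y=\ker\delta$ and $Y$ is a linear section, $Y$ contains the $\PP^3$ of all spaces containing $K=\La\cap b^\perp$.

Let $U=\{\La\subset b^\perp: b\notin\La\}\subset X$. Near a point of $U$, choose $u(\La)\in\La^\perp$ with $l(u)=1$, and project $\La$ to $b^\perp$ along $u$. Together with $l|_\La$, this identifies $X$ locally with the total space of $S^*|_U$, and scaling the fibers preserves $K$. So $Y$ is a cone there. Being smooth, it is a subbundle of $S^*$ over the smooth variety $Y\cap U$.

Let $\rho$ be its rank on the component met by a general $\PP^3$ as above. Blowing up this component resolves $\La\mapsto K$ along a general line of the $\PP^3$. The canonical bundle formula gives $5=4+(\rho-1)$, so $\rho=2$. The component is thus a divisor of $U$.

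Now $U$ is a vector bundle over $SG(4,8)$, and its boundary in $SG(4,b^\perp)$ has codimension two. So the divisor cuts a general section $SG(4,8)\subset U$ in a smooth ample divisor, on which $S^*$ has a subbundle of rank two. In $SG(4,8)$ the groups $H^2$ and $H^4$ have rank one. By the Lefschetz theorem, $c_3(S)$ is then proportional to $c_1(S)^3$ in $SG(4,8)$. This is false, since $c_3(S^*)$ is one of the two Schubert classes of codimension three.
\end{proof}

\begin{lemma}\label{l:last}
If the last gap of a smoothable symplectic word with $m\geq1$ contains both signs, it is $\w{+-^c}$ or $\w{-^c+}$.
\end{lemma}

\begin{proof}
Pass to the suffix $0G_m$, for which $C$ is irreducible. Suppose it has at least two letters $+$. Then $\PP^{k-1}\times\mathrm{pt}$ is the only component of $C_0$ of maximal dimension. So $q$ is constant on $C$, and all lines are horizontal. By Proposition \ref{p:flip}, the word ends in $-$ or $\w{-+}$. The slice of this suffix is a line or a quadric surface, and its lines are not horizontal. This is a contradiction.

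It remains to exclude the reduction $\w{0-+-^f}$ with $f\geq1$. Here the multidegrees all equal one, so $C$ is the graph of a linear isomorphism from $\PP(\La^*)$ to some $\PP(M/\La)$. The space $M$ is symplectic of dimension $2k$, and the directions in $C$ span the tangent space of $SG(k,M)$. By Lemma \ref{l:par}, $Y$ is covered by varieties $SG(k,M)$, of codimension one, and two general ones are disjoint. But the spaces $M$ lie in the hyperplane spanned by $Y$. Two of them meet in dimension $2k-1$, and so share an isotropic $k$-plane.
\end{proof}

\begin{lemma}\label{l:prod}
Suppose $x$ is smoothable in $SG$, begins with $-$, and has all its letters $-$ in $G_0$. Suppose also that $m\geq1$ or that $x$ ends in $-$. Then $x$ is in \textup{(5)}.
\end{lemma}

\begin{proof}
Let $c$ be the number of letters $-$. Their component $\Gamma$ is a good $\PP^{2m}$-bundle over $\PP^{c-1}$. It meets any other component in codimension at least $m+1\geq2$. So it is the whole limit of a component of $C$, which consists of all lines whose members contain a certain $K\subset\La$ of codimension $c$. By Lemma \ref{l:par}, $Y$ is the union of the varieties $X_K=\{\La\supset K\}$, for $K$ in some $Y_1\subset SG(k-c,n)$, and a general $X_K$ meets no other. In particular, no horizontal line of $Y_1$ passes through a general point.

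Let $y$ be obtained from $x$ by changing each $-$ to $0$. The Tits transform of each Schubert variety occurring in $[Y_1]$ lies in $\Sigma_x$. This transform does not change the letters $+$, so the Schubert variety lies in $\Sigma_y$. Since $\dim Y_1=\dim\Sigma_y$ and the transform is birational, $[Y_1]=\sigma_y$.

A factor $\w{00+}$ or $\w{0++}$ of $y$ would give a plane through a general point of $Y_1$, by Lemma \ref{l:slice}. A plane in a symplectic Grassmannian contains a horizontal line through each of its points. Hence $y=\w{(0+)^b0^d}$, and $x$ is in (5).
\end{proof}

\begin{lemma}\label{l:lag}
The symplectic word $\w{-(-+)^a}$ is not smoothable for $a\geq2$.
\end{lemma}

\begin{proof}
Here $C\subset\PP(\La^*)=\PP^{2a}$, and $C_0$ is supported on $\PP^a$. Passing to $Y_p$ cuts $C$ by a general hyperplane. After $a$ such steps we reach a smooth quadric surface, so $C$ has dimension $a$ and degree two. Two spaces $\PP^a$ would meet, so $C$ contains an irreducible quadric. After $a-1$ steps we thus obtain a smooth $Y'\subset SG(4,8)$, with word $\w{-+-+}$, whose variety of lines contains a conic.

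The planes contained in members of $Y'$ form a hyperplane section of $SG(2,8)$. So all members are invariant under a nonscalar self-adjoint operator $J$, and every $\xi$ on the conic is an eigenvector of $J|_\La$. After subtracting a scalar, $J|_\La$ therefore has rank one. Its image $K=J(\ker\xi)$ is constant along a general line of the conic. These lines span five dimensions, so the fibers of $\La\mapsto K$ have codimension at most one in $SG(3,K^\perp/K)$, and have Picard number one. By Lemma \ref{l:par}(b), $K$ is defined along a general fiber, and its image has dimension at most one. So it is a morphism.

The slice of the factor $\w{-+-+}$ is a smooth quadric threefold, so $K$ is constant on it. The planes $\La\cap F$ of this slice span $F$, so $K\subset F^\perp=F$. But these planes have no common vector.
\end{proof}

\begin{proposition}\label{p:SG}
Every smoothable word of $SG(k,n)$ is listed.
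\end{proposition}

\begin{proof}
We use induction on the length.

\emph{Case 1: $G_0$ contains no $+$.} If $m=0$, the word is in (2). Otherwise $C$ is irreducible. By Lemma \ref{l:last}, a bad component occurs only if $G_m=\w{-^c+}$. It then has the same dimension as the component of the last $+$, and it lies in the limit if there is a larger row. So the rows form a staircase in all cases. If there is no $+$, then $x=\w{0^a-^c(0-)^j0^b}$, and $x$ is in (2) by Proposition \ref{p:stair}.

If there is a $+$, the staircase passes through the dimensions $m-1$ and $m$, so $G_m$ contains both signs. Suppose $G_m=\w{+-^c}$. A further $-$ would give multidegrees $1,1,2$, so $x$ is in (4). Suppose $G_m=\w{-^c+}$. A further $+$ would give the reduction $\w{0+0-+}$, which Lemma \ref{l:fac} excludes. So $x=\w{0^a-^c(0-)^j+}$, and $x$ is in (3) by Proposition \ref{p:stair} and Lemma \ref{l:sp1}.

\emph{Case 2: $G_0$ contains a $+$.} By Lemma \ref{l:prod}, we may assume that some $0$ precedes some $-$, or that $m=0$ and $x$ ends in $+$. Write $x=\w{-+^i}w$, where $w$ does not begin with $+$. By induction, $w$ is listed or empty. If $i\geq1$, Proposition \ref{p:flip} gives $i=1$, with $w$ empty or beginning with $\w{-+}$ or $\w{0+}$. Inspecting the list shows that $x$ is in (5).

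If $i=0$, then $w$ is $\w{-^c+}$, $\w{(-+)^a}$ with $a\geq2$, or $\w{(-+)^a(0+)^m-^d}$ with $a,m,d\geq1$. The first gives (3), and Lemma \ref{l:lag} excludes the second. In the third case all components of $C_0$ are good. Those with the largest and smallest rows lie over $\PP^a$ and $\PP^{k-a-1}$. So the corresponding components of $C$ have images that meet in $\PP^{k-1}$. The fibers are connected, so these components coincide. Comparing dimensions gives $d=m$, and Lemma \ref{l:lines}(c) gives $m=1$. The multidegrees then begin with $1,1,2$, which is impossible.
\end{proof}

\subsection{Orthogonal Grassmannians}
Now let $n-2k\geq3$.

\begin{lemma}\label{l:olast}
If $m\geq2$, the last gap of a smoothable word does not contain both signs.
\end{lemma}

\begin{proof}
Otherwise there is a reduction $\w{0+^i0+^e-+^f}$ with $e+f\geq1$, and $f\geq1$ if $n$ is even. By Lemma \ref{l:fac}, either $i=0$, or $i=1$ and $e\geq1$. The components of $C_0$ are $\PP^{k-i-1}\times\PP^1$ and, if $i=1$, also $\PP^{k-1}\times\mathrm{pt}$. Both are good. They lie in the limit of a single component $C_1$, since for $i=1$ the slice of $\w{0+0+}$ is a quadric threefold whose conic of lines specializes to both.

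So $C_1$ is $\PP(\La^*)\times\PP(M/\La)$ or a divisor of type $(1,1)$ in it, where $M$ is maximal isotropic, of dimension $r=k+2$. By Lemma \ref{l:par}, $Y$ is covered by varieties $\Phi_M$, two general ones being disjoint. Here $\Phi_M$ is $G(k,M)$ if $i=0$, and a hyperplane section of it if $i=1$. The spaces $M$ form a variety $Y_1$ of dimension $f+n-2r\geq1$.

We claim that $Y_1$ is a linear subspace of the spinor variety. Let $H$ be general isotropic of dimension $\lfloor(n-1)/2\rfloor$. As $x$ has one $-$, no member of $Y$ meets $H$ in a plane. Every plane of $M$ lies in a member of $\Phi_M$, so no member of $Y_1$ does either. Hence $[Y_1]$ is $d$ times the class of a linear space, whose word has one $-$ among its first $\dim H$ letters. For general $p$, the irreducible variety $Y_p$ has the dimension of $(\Phi_M)_p$, so $p$ lies in just one $M$. Thus $Y_1$ sweeps out a variety of degree $2d$. But $Y$ sweeps out a quadric, so $d=1$.

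It follows that $\dim(M\cap M')\geq k$ for $M,M'\in Y_1$. If $i=0$, this contradicts disjointness. If $i=1$, then $\Phi_M$ consists of the $\La$ for which some $\beta_M\in\wedge^2M$ vanishes in $\wedge^2(M/\La)$. Since $\lambda_1=2$, a general subspace of codimension two contains no member of $Y$. So the closure of the set of $[\beta_M]$ misses a hyperplane of $\PP(\wedge^2V)$, and is a single point $[\beta]$. Then $\beta\in\wedge^2(M\cap M')$, and every $k$-plane of $M\cap M'$ lies in $\Phi_M\cap\Phi_{M'}$.
\end{proof}

\begin{lemma}\label{l:cone}
For $n$ even, the words $\w{0000-+0}$, $\w{000--+0}$ and $\w{000-0-+0}$ are not smoothable.
\end{lemma}

\begin{proof}
Write the word as $\w{0^a-^c(0-)^j+0}$. The span $W$ of $Y$ has codimension $a$. Put $W_0=W\cap W^\perp$. A general $\La$ meets $W^\perp$ trivially, as it does on $\Sigma_x$. The image of $C$ is the irreducible quadric $Q'$ of Lemma \ref{l:lines}, of dimension $a+2j$, with vertex $\PP(W_0)$. The general fibers of $C\to\PP(\La^*)$ are spaces $\PP^{a+j-1}\subset Q'$. This forces $\dim W_0\geq a-2$.

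These fibers contain the vertex. For $j=0$ this holds because they are divisors of $Q'$. For $j=1$, the multidegrees $1,2,2$ show that $C\to Q'$ is birational and that lines of $\PP(\La^*)$ pull back to hyperplane sections. So $C$ is the graph of a linear projection. Since $C$ is smooth, the center contains the vertex, and then so do the fibers.

Thus for $0\neq b\in W_0$ and general $\La$, all hyperplanes of $\La+b$ lie in $Y$. Write $W=\langle b\rangle\oplus W'$. The members of $Y$ not contained in $W'$ have the form $K\oplus\langle b+v\rangle$, with $K\subset W'$ and $v\in(K^\perp\cap W')/K$. The variety $Y$ is invariant under scaling $v$. Being smooth, it is a vector subbundle $\mathcal M$ over a smooth variety $Z$ of spaces $K$. Here $Z$ is the projection of $Y^\downarrow$ from $b$, and $\PP(\mathcal M_K)$ is the projection of $Y_K$.

If $\dim W_0\geq2$, the same argument applies to $Z$ and a second vector of $W_0$. This is impossible: the word of $Y^\downarrow$ has no $+$, so the corresponding fibers are quadrics and not linear spaces. Hence $a=k=3$ and $W'$ is nondegenerate. Put $\mu=3+j$. By dimension, $Z$ is $OG(2,2\mu+4)$ if $j=0$, and a divisor of it if $j=1$. The bundle $\mathcal M$ is maximal isotropic in $S^\perp/S$, of rank $\mu$. Therefore
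$$c(\mathcal M)c(\mathcal M^*)c(S)c(S^*)=1.$$

By the Lefschetz theorem, we may read this up to codimension four in $OG(2,2\mu+4)$. A reflection fixes $c(S)$ and all classes of codimension less than $\mu$. It negates $c_\mu(\mathcal M)$, which is the nonzero Euler class of $S^\perp/S$. In codimension two the identity gives $c_1(\mathcal M)^2\equiv c_1(S)^2\pmod 2$, so $c_1(\mathcal M)\neq0$. In codimension four it shows that $c_4(\mathcal M)-c_1(\mathcal M)c_3(\mathcal M)$ is invariant. This is false for $\mu=4$, and by hard Lefschetz it is false for $\mu=3$.
\end{proof}

\begin{lemma}\label{l:sp2}
The word $\w{-0-0-+0}$ of $OG(4,14)$ is not smoothable.
\end{lemma}

\begin{proof}
We have $\dim Y=23$ and $\dim Y^\downarrow=24$, and $Y^{\downarrow\downarrow}$ is a hyperplane section of $OG(2,14)$. So there is a skew-adjoint $J\neq0$ such that $Y$ lies in $Z=\{\La: J\La\subset\La^\perp\}$. Let $\bar J:\La\to E$ be the induced map, and put $g(u,v)=\langle Ju,Jv\rangle$. For general $\La$ we have $\bar J\neq0$, since the members through a general point have no other common point.

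Every $(\xi,q)\in C$ satisfies $\bar J^*q\in\CC\xi$. The variety $C$ maps onto the fourfold $Q$, and onto $\PP(\La^*)$ with lines as general fibers. Hence $\bar J$ is injective, $C$ is the graph of the projection of $Q$ from the line $\PP((\bar J\La)^\perp)$, and this line lies on $Q$. It follows that $Z$ is smooth of dimension $24$ at $\La$, that $g|_\La$ has a two-dimensional kernel $K$, and that for $0\neq\kappa\in K$
\begin{equation}\label{exc}
(\xi,\bar J\kappa)\in C\quad\Longleftrightarrow\quad\xi(\kappa)=0.
\end{equation}

Let $\Pi\subset\La$ be a general plane. The members of $Y^\downarrow$ containing $\Pi$ form a family of dimension six. So they are all the spaces $\Pi+v$, with $v$ isotropic in the nondegenerate $8$-dimensional space $(\Pi+J\Pi)^\perp/\Pi$. The form $g$ is degenerate on each. Differentiating its determinant at $v=\kappa$ shows that $g(\kappa,\cdot)$ vanishes on $(\Pi+J\Pi+\kappa)^\perp$. That is, $J^2\kappa\in\Pi+J\Pi+\CC\kappa$. Varying $\Pi$ gives $J^2\kappa\in\CC\kappa$.

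Call a pair of isotropic spaces $\Theta\subset R$, of dimensions $4$ and $6$, \emph{admissible} if $J\Theta\subset\Theta$ and $JR\subset R^\perp$. Then $G(4,R)\subset Z$. We have shown that $\Theta=K+JK$ and $R=\La+JK$ form such a pair. For a nearby triple $(\Theta',R',\La')$ with $\La'\subset R'$, the plane $\La'\cap\Theta'$ is the kernel of $g|_{\La'}$, so $\La'$ determines the pair. Hence the admissible pairs have local dimension at most $24-8=16$.

By \eqref{exc}, $G(4,R)\not\subset Y$. So the pairs arising from $Y$ fill a component of dimension $16$, and $Y\cap G(4,R)$ is a hyperplane section, given by some $\beta\in\wedge^2R$. Its tangent hyperplane at $\La$ is given by the image of $\beta$ in $\La\otimes R/\La$, which lies in $K\otimes R/\La$ by \eqref{exc}. Thus $\beta(\varphi)\in\Theta$ for each $\varphi\in R^*$ vanishing on a general member of the section. A general $\varphi$ is of this kind, so $\beta\in\wedge^2\Theta$. The section is therefore singular at $\Theta$, and $T_\Theta Y\supset\Hom(\Theta,R/\Theta)$.

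Now fix $\Theta$. Then $\PP(R/\Theta)$ is a line on a smooth quadric fourfold, subject to one equation, so it moves in a family of dimension at least four. The lines in a hyperplane section form a family of dimension three. Hence the spaces $R/\Theta$ span $\Theta^\perp/\Theta$, and $\dim T_\Theta Y\geq24>\dim Y$.
\end{proof}

\begin{proposition}\label{p:OG}
Every smoothable word of $OG(k,n)$ with $n-2k\geq3$ is listed.
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:flip} to the last run of letters $+$ in $G_0$. It gives the following.
\begin{equation}\label{first}
\text{If $G_0$ contains a $+$, then $G_0$ ends in $\w{-+}$ and $G_1$ begins with $+$.}
\end{equation}

\emph{Case 1: $m=1$, so $n=2k+3$.} If $G_0$ is empty, then $x$ is in (8) by Lemma \ref{l:slice}. Otherwise $C$ is irreducible. If $G_1$ contains a $+$, comparing the dimensions of the two good components shows that $G_1$ has one letter. If it does not, then \eqref{first} and Corollary \ref{c:cones} show that it has at most one letter. So $x$ is in (2) or (6), unless it has the suffix $\w{-+0+}$.

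For this suffix, $C$ is an irreducible curve that maps onto a line of $\PP(\La^*)$. Lemma \ref{l:par}(a) gives a point $K\subset\La$ that is constant along lines. The slice of the factor $\w{-+0+}$ is the variety of flags in a symplectic four-dimensional space, and both of its rulings consist of lines of $Y$. By Lemma \ref{l:par}(b), $K$ is constant on the slice. The points $\La\cap F$ fill $\PP(F)$, so the isotropic point $K$ lies in $F^\perp$, hence in $F$. Then $\La\cap F=K$ is constant, which is absurd.

\emph{Case 2: $m\geq2$.} Suppose $G_m$ contains a $-$. By Lemma \ref{l:olast}, it contains no $+$, and $n$ is odd. A $+$ in some $G_t$ with $0<t<m$ would give a reduction $\w{0+^i0^a-}$, which Corollary \ref{c:cones} excludes. By \eqref{first}, $x$ then has no $+$ at all. So $C$ maps onto $\PP(\La^*)$, with fibers of dimension $m-1$, and the bad component lies in the limit. Hence, apart from the listed word $\w{0^m-^k}$, Lemma \ref{l:lines} shows in all cases that $C$ is irreducible and the rows form a staircase.

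If no $+$ lies outside $G_0$, then $x=\w{0^a-^c(0-)^j0^b}$ by \eqref{first}, and $x$ is in (2) by Proposition \ref{p:stair}.

Otherwise, the rows of letters $+$ have degree one and the rows of letters $-$ have degree two. By \eqref{hodge}, just one $+$ lies outside $G_0$, say in $G_t$. The next row has dimension $t$, so it comes from the gap with number $n-2k-t-2\leq m-1$. Hence $t=m$, or $n$ is even and $t=m-1$. In the latter case the $+$ is the last letter of its gap, since $\w{0+-0}$ is not a reduction. Together with \eqref{first}, this gives $x=\w{0^a-^c(0-)^j}\tau_e$.

By Lemma \ref{l:push}, we may assume that $e=2$, keeping $a-e$ fixed. Lemma \ref{l:sp2} gives $j\leq1$. Lemma \ref{l:cone}, applied to the reductions of $x$, gives $a\leq2$ or $(a,c,j)=(3,1,0)$. So $x$ is in (6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed words are smoothable by Propositions \ref{p:c1}, \ref{p:c2} and \ref{p:c3}. The converse is Corollary \ref{c:A} for $G(k,n)$, Proposition \ref{p:spin} for the spinor varieties, Proposition \ref{p:SG} for $SG(k,n)$, and Proposition \ref{p:OG} for the remaining orthogonal Grassmannians.
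\end{proof}

\end{document}
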